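\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setenumerate{label=(\roman*),itemsep=0pt}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the edge bound for\\ bipartite linklessly embeddable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
McCarty and Thomas showed that $K_{3,n-3}$ is the only bipartite linklessly embeddable graph with $n\ge5$ vertices and more than $3n-10$ edges. We give a short proof, based on one counting lemma about small cutsets and on the theorems of Hall and Menger. The proof needs only three excluded minors, one fewer than the original.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. A graph is \emph{linklessly embeddable} if it can be embedded in $3$-space in such a way that, of any two disjoint cycles, one lies in an embedded ball that misses the other. Our purpose is to give a short proof of the following theorem of McCarty and Thomas~\cite{MT}.

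\begin{theorem}\label{thm:main}
Let $G$ be a bipartite linklessly embeddable graph with $n\ge5$ vertices. Then either $|E(G)|\le 3n-10$, or $G$ is isomorphic to $K_{3,n-3}$.
\end{theorem}

Robertson, Seymour and Thomas~\cite{RST} characterized linklessly embeddable graphs by seven excluded minors, the Petersen family. We need only the easy direction, due to Sachs~\cite{Sachs1,Sachs2}, and only for three of the seven graphs. Here $K_{4,4}^-$ is $K_{4,4}$ with one edge removed.

\begin{theorem}\label{thm:sachs}
No linklessly embeddable graph has a $K_6$, $K_{1,3,3}$ or $K_{4,4}^-$ minor.
\end{theorem}

We recall some related results. Mader~\cite{Mader} proved that a graph with $n\ge5$ vertices and no $K_6$ minor has at most $4n-10$ edges. For triangle-free graphs with $n\ge7$, Thomas and Yoo~\cite{TY} lowered this to $4n-16$, which is attained by $K_{4,n-4}$. Thus excluding $K_6$ alone cannot give Theorem~\ref{thm:main}, although every bipartite graph of minimum degree at least six has a $K_6$ minor~\cite{CSSS}. Theorem~\ref{thm:main} would follow from a conjecture of Kalai, Nevo and Novik~\cite[Conjecture~4.5]{KNN} on stresses in bipartite graphs; see~\cite{AH} for recent algebraic work on stresses, linking and face numbers. McCarty and Thomas conjectured that Theorem~\ref{thm:main} extends to triangle-free graphs, and this was verified for apex graphs in~\cite{TY}. We do not address either conjecture.

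The outline of our proof comes from~\cite{MT}. As there, we show that a minimal counterexample has no $K_{3,3}$ subgraph and that the neighbors of a vertex of small degree have many common neighbors, and we then rule out degrees $5$ and $4$ in turn. Comparing two minors obtained from the two sides of a cutset, and applying Menger's theorem to two sets of common neighbors, are also ideas from that paper. Three changes remove its case analysis.
\begin{enumerate}
\item One lemma handles all cutsets. Whatever the cutset and the edges inside it, we reduce it to the same graph $K_{2,p}$, so one computation suffices.
\item For a vertex of degree $5$, Hall's theorem gives a $K_6$ minor directly.
\item For a vertex of degree $4$, we find three disjoint paths at once. In~\cite{MT} up to three vertices are set aside before two paths are sought, and this leads to cutsets of size seven. Our cutsets have size at most five.
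\end{enumerate}
The proof assumes no result from~\cite{MT}. It also slightly strengthens~\cite[Theorem~3.1]{MT}, where a fourth minor is excluded, namely the graph obtained from $K_6$ by a $\Delta Y$ transformation.

Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:five} we pass to a statement about excluded minors, prove the lemma on cutsets, and rule out vertices of degree $5$. Section~\ref{sec:four} rules out vertices of degree $4$ and finishes the proof.

\section{Notation and Definitions}\label{sec:notation}

The set of neighbors of a vertex $v$ is $N(v)$, its degree is $d(v)$, and $N[v]=N(v)\cup\{v\}$. A component of a graph is \emph{non-trivial} if it contains an edge. Every bipartite graph comes with a fixed bipartition into two \emph{sides}, and we call the graph \emph{wide} if each side has at least four vertices. For a graph $H$ we put
\[
f(H)=3|V(H)|-|E(H)|.
\]

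Let $A$ and $B$ be sets of vertices, not necessarily disjoint. An \emph{$A$--$B$ path} has its first vertex in $A$ and its last vertex in $B$; it may consist of a single vertex. A set of vertices \emph{separates} $A$ from $B$ if it meets every $A$--$B$ path. Menger's theorem says that there are $k$ disjoint $A$--$B$ paths unless some set of fewer than $k$ vertices separates $A$ from $B$.

We use Hall's theorem in the following form, obtained from the usual one by doubling every element. Suppose that in a finite family of finite sets, any $k$ members have at least $k/2$ elements in their union, for every $k$. Then we can choose an element from each member so that no element is chosen more than twice.

\section{Proof of the Main Theorem: Cutsets and Degree 5}\label{sec:five}

We will prove the following.

\begin{theorem}\label{thm:minors}
If $G$ is a wide bipartite graph with no $K_6$, $K_{1,3,3}$ or $K_{4,4}^-$ minor, then $f(G)\ge10$.
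\end{theorem}

For wide graphs, Theorem~\ref{thm:main} follows from Theorems~\ref{thm:sachs} and~\ref{thm:minors}. A bipartite graph on $n\ge5$ vertices that is not wide has sides of sizes $p\le 3\le q$. Its number of edges is at most
\[
pq=3n-9-(3-p)(q-3)\le 3n-9,
\]
and equals $3n-9$ only if the graph is complete bipartite with a side of size three. So it remains to prove Theorem~\ref{thm:minors}.

Suppose that it fails, and fix a counterexample $G$ with $|V(G)|+|E(G)|$ as small as possible. Let $X$ and $Y$ be its sides. Deleting an edge increases $f$ by one, and so
\begin{equation}\label{eq:min}
f(G)=9,\quad\text{and}\quad f(H)\ge10\ \text{ for every wide bipartite proper minor $H$ of $G$.}
\end{equation}
In particular, $G$ has average degree less than six. We will reach a contradiction by showing that no vertex has degree at most five.

\begin{lemma}\label{lem:sides}
Each side of $G$ has at least five vertices.
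\end{lemma}

\begin{proof}
Suppose that $|X|=4$, say, and take four vertices of largest degree in $Y$. Their degrees sum to at most $14$, since $G$ has no $K_{4,4}^-$ subgraph. Hence one of them has degree at most three, and so does every remaining vertex of $Y$. This gives $|E(G)|\le 14+3(|Y|-4)=3|V(G)|-10$, contrary to~\eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $v\in V(G)$. Then $d(v)\ge4$, and any two neighbors of $v$ have at least $7-d(v)$ common neighbors besides $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sides} the graph $G-v$ is wide, so $10\le f(G-v)=9-3+d(v)$.

Now let $y,y'$ be distinct neighbors of $v$ with exactly $c$ common neighbors besides $v$. Obtain $H$ from $G-v$ by identifying $y$ and $y'$ and suppressing parallel edges. Then $H$ is bipartite, and it is a minor of $G$ because we can contract the path $yvy'$. Each side has lost one vertex, so $H$ is wide. Hence $10\le f(H)=9-6+d(v)+c$.
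\end{proof}

The next lemma is the main tool.

\begin{lemma}\label{lem:cut}
Let $S\subseteq V(G)$ with $|S|\le5$, and suppose that $G-S$ has two non-trivial components $C_1$ and $C_2$. Then $S$ consists of five vertices from the same side, and $G-S$ has no third component.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If some $s\in S$ has no neighbor in one of $C_1,C_2$, then $C_1$ and $C_2$ lie in different components of $G-(S-\{s\})$. This contradicts the induction hypothesis, since $|S-\{s\}|\le4$. So every vertex of $S$ has a neighbor in both $C_1$ and $C_2$.

By symmetry we may assume that $|S\cap X|\le2$. Put $p=|S\cap Y|$. Each $C_i$ meets $X$, so we can choose distinct $x_1,x_2\in X$ with
\[
x_i\in S\cup V(C_i)\quad(i=1,2)\qquad\text{and}\qquad S\cap X\subseteq\{x_1,x_2\}.
\]
To \emph{reduce} $C_i$ is to delete $V(C_i)-\{x_i\}$ and add all missing edges between $x_i$ and $S\cap Y$. This amounts to contracting the connected set $V(C_i)\cup\{x_i\}$ onto $x_i$ and discarding the edges with both ends in $X$. As $C_i$ has at least two vertices, the result is a bipartite proper minor of $G$.

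Let $G_i$ arise from $G$ by reducing $C_i$, and let $G_{12}$ arise by reducing both. The graph $G_1$ retains all neighbors of both ends of an edge of $C_2$, so it is wide by Lemma~\ref{lem:degree}. Likewise $G_2$ is wide. No vertex or edge is deleted or added by both reductions, so their effects on $f$ add up. By~\eqref{eq:min},
\[
f(G_{12})=f(G_1)+f(G_2)-f(G)\ge 10+10-9=11.
\]

Let $W$ be the set of vertices of $G$ outside $S$, $C_1$ and $C_2$. Then $G_{12}-W$ is the complete bipartite graph with sides $\{x_1,x_2\}$ and $S\cap Y$, so $f(G_{12}-W)=3(p+2)-2p=p+6$. The same edges are incident with $W$ in $G_{12}$ as in $G$. Therefore
\[
11\le f(G_{12})=p+6+f(G)-f(G-W).
\]
If $W\ne\emptyset$, then $G-W$ is a proper minor of $G$, and it is wide for the same reason as $G_1$. Then $f(G-W)>f(G)$ and $p\ge6$, which is impossible. So $W=\emptyset$ and $p=5$.
\end{proof}

\begin{lemma}\label{lem:k33}
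No subgraph of $G$ is isomorphic to $K_{3,3}$.
\end{lemma}

\begin{proof}
Let $K$ be such a subgraph, and let $C$ be a component of $G-V(K)$. Some vertex $x$ of $K$ has no neighbor in $C$, for otherwise contracting $C$ gives a $K_{1,3,3}$ minor. Put $S=V(K)-\{x\}$. Then $x$ and $C$ lie in different components of $G-S$. The set $S$ has at most three vertices in each side, so by Lemma~\ref{lem:degree} both components are non-trivial. This contradicts Lemma~\ref{lem:cut}.
\end{proof}

\begin{lemma}\label{lem:five}
No vertex of $G$ has degree $5$.
\end{lemma}

\begin{proof}
Suppose that $d(v)=5$. Call a vertex other than $v$ \emph{light} if it has two or three neighbors in $N(v)$, and \emph{heavy} if it has more. Such vertices lie outside $N[v]$. By Lemma~\ref{lem:k33}, no two of them have three common neighbors in $N(v)$. In particular, there is at most one heavy vertex.

By a \emph{pair} we mean a two-element subset of $N(v)$. By Lemma~\ref{lem:degree}, every pair has at least two common neighbors besides $v$, and so at least one light common neighbor. Let each pair divide one unit of charge equally among its light common neighbors. Each share is at most $1/2$ unless the pair lies in the neighborhood of the heavy vertex. A light vertex $w$ receives charge from at most three pairs. At most one of these lies in the neighborhood of the heavy vertex, since otherwise that vertex and $w$ have three common neighbors in $N(v)$. So $w$ receives at most $1+\frac12+\frac12=2$.

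It follows that any $k$ pairs have at least $k/2$ light common neighbors between them. By Hall's theorem we can assign to each pair a light common neighbor so that no vertex is used more than twice. If $w$ is used, then the one or two pairs assigned to it have a vertex $y$ in common, because $w$ has at most three neighbors in $N(v)$. Contract $w$ onto $y$. When this has been done for all such $w$, the set $N(v)$ is a clique, and together with $v$ it gives a $K_6$ minor, a contradiction.
\end{proof}

\section{Proof of the Main Theorem: Degree 4}\label{sec:four}

Since $G$ has average degree less than six, Lemmas~\ref{lem:degree} and~\ref{lem:five} give a vertex $v$ of degree $4$. We may assume that $v\in X$. Let $N(v)=\{y_1,y_2,y_3,y_4\}$ and $R=G-N[v]$, and define the following subsets of $X\cap V(R)$:
\begin{align*}
A&=(N(y_1)\cap N(y_2))-\{v\},\\
B&=(N(y_3)\cap N(y_4))-\{v\},\\
B'&=(N(y_3)\cup N(y_4))-\{v\}.
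\end{align*}
By Lemma~\ref{lem:degree}, $|A|\ge3$ and $|B|\ge3$. We will find three disjoint paths in $R$ that start in $A$, two ending in $B$ and one ending in $B'$. These will give a $K_{4,4}^-$ minor. First we exclude the two possible obstructions.

\begin{lemma}\label{lem:paths}
In the graph $R$,
\begin{enumerate}
\item no set of at most one vertex separates $A$ from $B$, and
\item no set of at most two vertices separates $A$ from $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z\subseteq V(R)$ violates (i) or (ii). Note that $A-Z\ne\emptyset$. It suffices to show that $Z$ is non-empty and that every vertex of $A-Z$ is adjacent to every vertex of $Z$. Indeed, then $Z\subseteq Y$, so $A-Z=A$. Three vertices of $A$ together with $y_1$, $y_2$ and a vertex of $Z$ then form a $K_{3,3}$, contrary to Lemma~\ref{lem:k33}.

If $Z$ violates (i), put $S=Z\cup N(v)$. The components of $G-S$ are the single vertex $v$ and the components of $R-Z$. By Lemma~\ref{lem:cut} at most one of them is non-trivial, and none of them meets both $A$ and $B$. Exchanging $y_1,y_2$ with $y_3,y_4$ if necessary, we may assume that every $u\in A-Z$ is isolated in $G-S$. Such a vertex $u$ is not in $B$, so it has at most three neighbors in $N(v)$. Since $d(u)\ge4$, the set $Z$ consists of one vertex, and $u$ is adjacent to it.

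If $Z$ violates (ii), put $S=Z\cup\{y_1,y_2\}$, and let $D$ be the component of $G-S$ containing $v$, $y_3$ and $y_4$. A path in $G-S$ that starts in $A$ can leave $R$ only from a vertex of $B'$, so $D$ is disjoint from $A$. As $|S|\le4$, Lemma~\ref{lem:cut} shows that $D$ is the only non-trivial component of $G-S$. So every $u\in A-Z$ is isolated in $G-S$. Since $d(u)\ge4$, we have $|Z|=2$ and $N(u)=S$.
\end{proof}

We now combine (i) and (ii) by adding auxiliary vertices, a standard way to use Menger's theorem (compare~\cite{Perfect}). Form $R^+$ from $R$ by adding vertices $t_1$ and $t_2$, each with neighborhood $B$, and a vertex $t_3$ with neighborhood $B'$. Put $T=\{t_1,t_2,t_3\}$.

Suppose that a set $Z$ of at most two vertices separates $A$ from $T$ in $R^+$. If $t_3\notin Z$, then $Z-T$ separates $A$ from $B'$ in $R$. If $t_3\in Z$, then $|Z-T|\le1$ and one of $t_1,t_2$ is not in $Z$, so $Z-T$ separates $A$ from $B$ in $R$. Both possibilities contradict Lemma~\ref{lem:paths}.

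By Menger's theorem, $R^+$ has three disjoint $A$--$T$ paths. Removing their ends in $T$ leaves three disjoint paths in $R$, two from $A$ to $B$ and one from $A$ to $B'$. Contract each of them to a vertex. The first two of these vertices are adjacent to all of $y_1,y_2,y_3,y_4$, as is $v$. The third is adjacent to $y_1$, $y_2$ and at least one of $y_3,y_4$. Thus $G$ has a $K_{4,4}^-$ minor. This contradiction proves Theorem~\ref{thm:minors}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AH}
K.~Adiprasito and J.~Hakavuori, Of links and rings, arXiv:2612.37506.

\bibitem{CSSS}
M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl, Bipartite graphs with no $K_6$ minor, arXiv:2204.10119.

\bibitem{KNN}
G.~Kalai, E.~Nevo and I.~Novik, Bipartite rigidity, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5515--5545.

\bibitem{Mader}
W.~Mader, Homomorphies\"atze f\"ur Graphen, \emph{Math. Ann.} 178 (1968), 154--168.

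\bibitem{MT}
R.~McCarty and R.~Thomas, The extremal function for bipartite linklessly embeddable graphs, \emph{Combinatorica} 39 (2019), 1081--1104; arXiv:1708.08439.

\bibitem{Perfect}
H.~Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{RST}
N.~Robertson, P.~Seymour and R.~Thomas, Sachs' linkless embedding conjecture, \emph{J. Combin. Theory Ser. B} 64 (1995), 185--227.

\bibitem{Sachs1}
H.~Sachs, On a spatial analogue of Kuratowski's theorem on planar graphs---an open problem, in \emph{Graph Theory (\L ag\'ow, 1981)}, Lecture Notes in Math. 1018, Springer, 1983, 230--241.

\bibitem{Sachs2}
H.~Sachs, On spatial representations of finite graphs, in \emph{Finite and Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984, 649--662.

\bibitem{TY}
R.~Thomas and Y.~Yoo, The extremal functions for triangle-free graphs with excluded minors, \emph{European J. Combin.} 75 (2019), 1--10; arXiv:1801.06887.

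\end{thebibliography}

\end{document}
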